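# A short proof of the generalized Harnack inequality on Carnot groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the generalized Harnack inequality of Julin and Gutiérrez–Mohammed for non-negative solutions of $\operatorname{div}_H(AXu)=f(u)$ on a Carnot group, where $f$ is non-decreasing. Earlier proofs derive differential inequalities for the volumes of level sets. We show instead, by an elementary induction, that superlevel sets contain large balls. The only analytic inputs are the Poincaré inequality and the local bound for linear subsolutions. The proof applies directly to measurable coefficients. It also gives the classical Harnack inequality under a growth condition, and both inequalities for Euclidean equations in non-divergence form.

## 1. Introduction

Let $\mathbb G$ be a Carnot group with homogeneous dimension $Q$, horizontal gradient $X$, Haar measure $|\cdot|$ and Carnot–Carathéodory distance $d$. Closed balls are compact, any two points are joined by a geodesic, and $|B(x,r)|$ is proportional to $r^Q$. For $B=B(x,r)$ we write $kB=B(x,kr)$.

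Let $A$ be a measurable symmetric matrix field with $\lambda I\le A\le\Lambda I$, where $\lambda>0$. Put $L=\operatorname{div}_H(AX\,\cdot\,)$. Let $f:[0,\infty)\to[0,\infty)$ be non-decreasing, and set
$$
F(t)=\int_0^t f(s)\,ds,\qquad h(t)=\sqrt{f(t)/t}\quad(t>0).
$$

A *solution* is a continuous function $u\ge0$ in the horizontal Sobolev space $W^{1,2}_{\rm loc}$ that satisfies $Lu=f(u)$ weakly. This includes smooth solutions. Continuity is no restriction: a non-negative weak solution is an $L$-subsolution, so $u$ and $Lu$ are locally bounded, and $u$ is continuous by the linear theory [GL].

**Theorem 1.** *Let $u$ be a solution in $B(\xi,2R)$, and let $m$ and $M$ be its infimum and supremum over $B(\xi,R)$. Then*
$$
\int_m^M\frac{dt}{R\sqrt{F(t)}+t}\le C(\lambda,\Lambda,Q).
$$

**Theorem 2.** *Suppose in addition that $h$ is non-decreasing, and that $h(\theta t)\ge\varrho h(t)$ for all $t>0$ and some constants $\theta,\varrho>1$. Then $M\le C(\lambda,\Lambda,Q,\theta,\varrho)\,m$.*

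### Previous results

Julin [J] proved Theorem 1 in $\mathbb R^n$. Sirakov and Sobral [SS] extended it to Euclidean operators with unbounded lower-order coefficients, which we do not consider. Gutiérrez and Mohammed [GM] proved Theorems 1 and 2 on Carnot groups for smooth $A$, $f$ and $u$, and refer to a companion paper for weak solutions.

All three proofs of the integral inequality follow Julin's scheme. They work with smooth solutions and integrate the equation over sublevel sets. The coarea formula, an isoperimetric inequality and covering arguments then give differential inequalities for $|\{u\ge t\}|$ and $|\{u<t\}|$. In [GM] this also requires a weighted isoperimetric inequality, proved with Boman chains. The proof of Theorem 2 there constructs blow-up barriers from obstacle problems on Wiener-regular domains.

### What is new

Our contribution is the proof. Its main step, Proposition 6, says that near any point $x$, and at any scale $r$, there is a ball of radius comparable to $r$ on which $u\ge c\,u(x)$. The constants do not depend on $f$. Sliding this ball along a path gives Theorem 1.

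We use no perimeter, coarea formula, covering lemma, barrier, or regularization of the equation. We do not assume the linear Harnack inequality either. Theorem 2 takes one further paragraph. Since the main step is purely metric, it also applies to non-divergence equations (Section 6), for which I am not aware of an earlier proof of Theorem 1.

The two lemmas in Section 2 are essentially known. Lemma 3 corresponds to Julin's subsolution estimates, and Lemma 4 is Moser's logarithmic argument [M]. The idea of following successive points where $u$ grows by a fixed factor also appears in [J]. We prove both lemmas in full.

## 2. Two local lemmas

Unless indicated otherwise, $c$ and $C$ are positive constants depending only on $\lambda,\Lambda,Q$. Write $|p|_A^2=\langle Ap,p\rangle$. The inequality $Lv\ge H$ means that $-\int\langle AXv,X\phi\rangle\ge\int H\phi$ for all bounded, compactly supported $\phi\ge0$ in $W^{1,2}$. Cutoffs are Lipschitz functions of the distance to a point.

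We use two classical linear facts, for $v\in W^{1,2}_{\rm loc}$ and $B=B(x,r)$. Both are also inputs to [GM], the second with $a=0$. The appendix recalls their proofs, to confirm the dependence of the constants.

**(P)** If $v$ is defined near $\overline{2B}$ and vanishes on a subset of $B$ of measure at least $\delta|B|$, then
$$
\int_B v^2\le \frac{Cr^2}{\delta}\int_{2B}|Xv|^2 .
$$

**(M)** If $v\ge0$ is continuous and $Lv\ge-a$ in $B$ for a constant $a\ge0$, then
$$
v(x)\le C\Big(\frac1{|B|}\int_Bv^2\Big)^{1/2}+Car^2 .
$$

We also use the usual truncation rule: if $Lg=H\in L^1_{\rm loc}$, then $Lg_+\ge H\,1_{\{g>0\}}$. To see this, test with $\phi\min\{g_+/\tau,1\}$ and let $\tau\downarrow0$.

In Sections 2 and 3, $u$ is a solution in an open set $\Omega$.

**Lemma 3.** *For each $K\ge1$ there are $\delta_K\in(0,1]$ and $D_K>0$, depending only on $K,\lambda,\Lambda,Q$, with the following property. Let $B=B(x,r)$ with $\overline B\subset\Omega$. If $u(x)=2t>0$ and $u\le Ku(x)$ on $B$, then*
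$$
\text{(a)}\quad |\{u>t\}\cap B|\ge\delta_K|B|,
\qquad\qquad
\text{(b)}\quad r^2f(t)\le D_K\,t .
$$

*Proof.* The function $v=(u-t)_+$ satisfies $Lv\ge0$, $v(x)=t$, and $v\le2Kt$ on $B$. Apply (M) on $\frac12B$ and use $v^2\le2Ktv$. This gives
$$
\int_{\frac12B}v\ge \frac{c\,t}{K}\,|B|. \tag{1}
$$
Since $v\le2Kt\,1_{\{u>t\}}$, (a) follows.

Take a cutoff $\eta$ supported in $\overline B$, with $\eta=1$ on $\frac12B$ and $|X\eta|\le2/r$. Testing the equation with $\eta^2v$ gives
$$
\begin{aligned}
f(t)\int_{\frac12B}v\le\int f(u)\eta^2v
&=-\int\eta^2|Xv|_A^2-2\int\eta v\langle AXv,X\eta\rangle\\
&\le\int v^2|X\eta|_A^2\le\frac{16\Lambda K^2t^2}{r^2}|B| .
\end{aligned}
$$
Together with (1), this proves (b). ∎

**Lemma 4.** *For each $\delta\in(0,1]$ there is $\varepsilon=\varepsilon(\delta)\in(0,\frac12]$, depending also on $\lambda,\Lambda,Q$, with the following property. Let $B=B(x,r)$ with $\overline{7B}\subset\Omega$, and let $t>0$. If*
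$$
|\{u\ge t\}\cap B|\ge\delta|B|\qquad\text{and}\qquad r^2f(t)\le\varepsilon t,
$$
*then $u\ge\varepsilon t$ on $2B$.*

*Proof.* We choose $\varepsilon$ at the end; no constant below depends on it. Put
$$
g=\log\frac{t}{u+\varepsilon t},\qquad w=g_+ .
$$
Testing the equation with $\phi/(u+\varepsilon t)$ gives $Lg=|Xg|_A^2-f(u)/(u+\varepsilon t)$. Where $g>0$ we have $u<t$, so $f(u)/(u+\varepsilon t)\le f(t)/(\varepsilon t)\le r^{-2}$. Hence
$$
Lw\ge|Xw|_A^2-r^{-2}. \tag{2}
$$

Take a cutoff $0\le\eta\le1$ supported in $\overline{7B}$, with $\eta=1$ on $6B$ and $|X\eta|\le1/r$. Testing (2) with $\eta^2$ and using Young's inequality, we get
$$
\int\eta^2|Xw|_A^2\le\int\big(2r^{-2}\eta^2+4|X\eta|_A^2\big)\le Cr^{-2}|B| .
$$
Since $w=0$ on $\{u\ge t\}$, (P) on $3B$ gives $\int_{3B}w^2\le C|B|/\delta$. By (2), we can apply (M) with $a=r^{-2}$ on $B(z,r)$ for each $z\in2B$. Thus $w\le C_*/\sqrt\delta$ on $2B$, where $C_*=C_*(\lambda,\Lambda,Q)$. This gives $u+\varepsilon t\ge te^{-C_*/\sqrt\delta}$ on $2B$. Take $\varepsilon=\frac12e^{-C_*/\sqrt\delta}$. ∎

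From now on, the equation is used only through Lemmas 3 and 4.

## 3. Superlevel sets contain large balls

Fix $N=1/\varepsilon(1)\ge2$. Lemma 4 lets us enlarge a ball on which $u$ is bounded below, at the cost of a factor $N$.

**Corollary 5.** *Suppose $\overline B(y,7\rho)\subset\Omega$ and $u\ge t>0$ on $B(y,\rho)$. If $0<s\le\rho$ and $s^2f(t)\le t/N$, then $u\ge t/N$ on $B(y,\rho+s)$.*

*Proof.* Let $z\in B(y,\rho+s)$. A geodesic from $y$ to $z$ contains a point $y'$ with $d(y,y')\le\rho-s$ and $d(y',z)<2s$. Apply Lemma 4 with $\delta=1$ to the ball $B(y',s)\subset B(y,\rho)$. ∎

The next proof rests on a cancellation. Moving a distance $s$ to the nearest point where $u$ is $N$ times larger uses up $s$ of the available radius, but gains a factor $N$ in height. Corollary 5 gives up that factor and recovers the lost radius. So nothing is lost, however many steps are needed.

**Proposition 6.** *There are $\gamma\in(0,\frac12]$ and $\kappa\in(0,\frac17]$, depending only on $\lambda,\Lambda,Q$, with the following property. If $\overline B(x,2r)\subset\Omega$ and $u(x)=2t>0$, then there is $y\in\overline B(x,r)$ such that*
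$$
u\ge\gamma t\quad\text{on }B(y,\kappa r).
$$

*Proof.* Let $\delta=\delta_N$ and $D=D_N$ be given by Lemma 3. Put $\gamma=\min\{\varepsilon(\delta),1/N\}$, and choose $\kappa\in(0,\frac17]$ with $4\kappa^2D\le\gamma$.

By compactness, there is a least integer $n\ge1$ such that $u\le N^nu(x)$ on $\overline B(x,r)$. We argue by induction on $n$, for all pairs $(x,r)$ at once.

*Case 1: $u\le Nu(x)$ on $B(x,r/2)$.* This covers $n=1$. Lemma 3(b) on $B(x,r/2)$ gives
$$
(\kappa r)^2f(t)\le4\kappa^2Dt\le\gamma t .
$$
Lemma 3(a) on $B(x,\kappa r)$ shows that $\{u>t\}$ fills at least a fraction $\delta$ of that ball. By Lemma 4, $u\ge\gamma t$ on $B(x,\kappa r)$. Take $y=x$.

*Case 2: otherwise.* Let $x'$ be a point nearest to $x$ with $u(x')\ge Nu(x)$, and put $s=d(x,x')$. Then $0<s<r/2$, and $u\le Nu(x)$ on $B(x,s)$. By Lemma 3(b),
$$
s^2f(t)\le Dt. \tag{3}
$$

We have $\overline B(x',2(r-s))\subset\Omega$, and $u\le N^{n-1}u(x')$ on $\overline B(x',r-s)\subset\overline B(x,r)$. The induction hypothesis for $(x',r-s)$ therefore gives $y\in\overline B(x,r)$ with
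$$
u\ge N\gamma t\quad\text{on }B\big(y,\kappa(r-s)\big).
$$
Apply Corollary 5 to this ball, with level $N\gamma t$ and increment $\kappa s$. Its hypotheses hold: $\overline B(y,7\kappa(r-s))\subset\overline B(x,2r)$, $\kappa s\le\kappa(r-s)$, and by $N\gamma\le1$ and (3),
$$
(\kappa s)^2f(N\gamma t)\le\kappa^2s^2f(t)\le\kappa^2Dt\le\gamma t .
$$
We obtain $u\ge\gamma t$ on $B(y,\kappa(r-s)+\kappa s)=B(y,\kappa r)$. ∎

## 4. Proof of Theorem 1

A dilation reduces the theorem to $R=1$: it preserves $\lambda,\Lambda$ and replaces $f$ by $R^2f$. Let $x,z\in B(\xi,1)$ with $u(z)<u(x)$. By monotone convergence, it suffices to bound the integral from $u(z)$ to $u(x)$.

Proposition 6 with $r=1/4$ gives $y\in B(\xi,5/4)$ such that
$$
u\ge t_0:=\tfrac12\gamma\,u(x)\quad\text{on }B(y,\rho),\qquad \rho:=\kappa/4 .
$$
Join $y$ to $\xi$ and $\xi$ to $z$ by geodesics. This gives a 1-Lipschitz path $\sigma:[0,\infty)\to B(\xi,5/4)$ with $\sigma(0)=y$ and $\sigma\equiv z$ on $[3,\infty)$. For $k\ge0$ define
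$$
t_k=N^{-k}t_0,\qquad s_k=\frac{\rho}{N\,(1+h(t_k))},\qquad S_k=\sum_{j<k}s_j .
$$
Then $0<s_k\le\rho$ and $s_k^2f(t_k)\le t_k/N$. Also $7\rho\le1/4$ and
$$
B(\sigma(S_{k+1}),\rho)\subset B(\sigma(S_k),\rho+s_k).
$$
By Corollary 5 and induction, $u\ge t_k$ on $B(\sigma(S_k),\rho)$ for every $k$. If $t_k>u(z)$, it follows that $\sigma(S_k)\ne z$, so $S_k<3$ and $S_{k+1}<4$. Hence
$$
\sum_{k:\ t_k>u(z)}s_k\le4. \tag{4}
$$

It remains to compare this sum with the integral. On $I_k=[Nt_k,N^2t_k]$ we have $F\ge F(2t_k)\ge t_kf(t_k)=t_k^2h(t_k)^2$. Therefore
$$
\int_{I_k}\frac{dt}{\sqrt{F(t)}+t}\le\frac{N^2}{1+h(t_k)}=\frac{N^3}{\rho}\,s_k .
$$
The intervals $I_k$ with $t_k>u(z)$ cover $(N^2u(z),t_0]$. The rest of $(u(z),u(x)]$ lies in
$$
(u(z),N^2u(z)]\cup[t_0,u(x)],
$$
where the first interval is empty if $u(z)=0$. On these two intervals, bound the integrand by $1/t$. By (4),
$$
\int_{u(z)}^{u(x)}\frac{dt}{\sqrt{F(t)}+t}\le\frac{4N^3}{\rho}+2\log N+\log\frac2\gamma .
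$$
The right side depends only on $\lambda,\Lambda,Q$. ∎

## 5. Proof of Theorem 2

As in [GM], we combine Theorem 1 with a bound of Keller–Osserman type. Here that bound follows from Lemma 3(b) by a standard point-selection argument.

Again take $R=1$; the dilation replaces $h$ by $Rh$ and so preserves the hypothesis. Fix an integer $j$ with $\varrho^j\ge4$ and put $K=\theta^j$, so that $h(Kt)\ge4h(t)$. Let $H=h(u/2)$ where $u>0$, and $H=0$ elsewhere. Set
$$
S=\sup_{x\in B(\xi,3/2)}\big(\tfrac32-d(\xi,x)\big)H(x).
$$
This is finite, because $u$ is locally bounded and $h$ is non-decreasing.

If $S>0$, choose $x$ where the expression exceeds $S/2$, and put $2r=\frac32-d(\xi,x)$. On $B(x,r)$ we have $H\le S/r<4H(x)$, and hence $u\le Ku(x)$. Lemma 3(b) gives $rH(x)\le\sqrt{D_K}$. Thus $S\le4\sqrt{D_K}$ in all cases.

Since $H\le2S$ on $B(\xi,1)$, for $0<t<M/2$ we have $\sqrt{F(t)}\le t\,h(t)\le2St$. So either $M\le2m$, or Theorem 1 gives
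$$
\int_m^{M/2}\frac{dt}{t}\le C(1+2S).
$$
In both cases $M\le2e^{C(1+2S)}m$. ∎

## 6. Two complements

### Other homogeneous distances

Both theorems remain true if the balls in their statements are defined by another left-invariant homogeneous distance $d'$. The constants then depend also on $(\mathbb G,d')$.

To see this, normalize $\xi$ to the identity and $R$ to $1$. The closed unit $d'$-ball $E$ is compact, and it is connected by dilations. Choose $a\in(0,1)$ so that the $3a$-neighbourhood of $E$, measured with $d$, lies in the $d'$-ball of radius $2$. Cover $E$ by finitely many $d$-balls of radius $a$ centred in $E$. By connectedness, any two points of $E$ are joined within these balls by a path of uniformly bounded length.

In Section 4, take $r=a$, and let $\sigma$ be a geodesic from $y$ to $x$ followed by such a path to $z$. In Section 5, take the supremum over the $d'$-ball of radius $3/2$, with the $d$-distance to its complement as the weight.

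### Non-divergence equations

Let $\mathcal M^\pm$ be the Pucci operators on $\mathbb R^n$ with ellipticity constants $\lambda,\Lambda$.

**Theorem 7.** *Let $f$ also be continuous. Theorems 1 and 2 hold, with $Q=n$, for continuous $u\ge0$ satisfying*
$$
\mathcal M^-(D^2u)\le f(u)\le\mathcal M^+(D^2u)
$$
*in the viscosity sense in $B(\xi,2R)\subset\mathbb R^n$.*

*Proof.* It suffices to verify Lemmas 3 and 4. We use the Krylov–Safonov estimates [CC, Theorem 4.8], in their usual form on balls. First, (M) with $a=0$ holds when $\mathcal M^+(D^2v)\ge0$. Second, there are $p>0$ and $C\ge1$, depending only on $n,\lambda,\Lambda$, such that
$$
\Big(\frac1{|B|}\int_Bv^p\Big)^{1/p}\le C\big(\inf_{2B}v+ar^2\big)
$$
whenever $a\ge0$, $v\ge0$ and $\mathcal M^-(D^2v)\le a$ in $7B$.

The first estimate, applied to $(u-t)_+$, gives Lemma 3(a) as before. The second, applied to $\min\{u,t\}$ with $a=f(t)$, gives Lemma 4 with $\varepsilon=\delta^{1/p}/(2C)$.

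For Lemma 3(b), assume $f(t)>0$ and let $q(y)=f(t)|y-x|^2/(4n\Lambda)$. At a maximum point $y$ of $u-q$ on $\overline B$ we have $u(y)\ge u(x)+q(y)>t$. If $y$ were interior, then
$$
f(t)\le f(u(y))\le\mathcal M^+(D^2q)=f(t)/2,
$$
which is impossible. So $y\in\partial B$, and $r^2f(t)/(4n\Lambda)=q(y)\le u(y)\le2Kt$. ∎

## Appendix. The classical inequalities (P) and (M)

We recall the standard proofs, to show that the constants depend on the group only through $Q$.

**Proof of (P).** This is Varopoulos's argument; see [HK, Section 11]. By density, assume $v$ is smooth. Let $e$ be the identity. For $g\in B(e,2r)$, choose a constant-speed geodesic $\sigma_g:[0,1]\to\mathbb G$ from $e$ to $g$. If $y$ and $yg$ lie in $B$, then the curve $y\sigma_g$ stays in $2B$, and
$$
|v(yg)-v(y)|^2\le4r^2\int_0^1\big(1_{2B}|Xv|^2\big)(y\sigma_g(\tau))\,d\tau .
$$
Integrate in $y$, using right invariance of Haar measure, and then in $g$. This gives
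$$
\int_B\int_B|v(z)-v(y)|^2\,dy\,dz\le2^{Q+2}r^2|B|\int_{2B}|Xv|^2 . \tag{5}
$$
Restricting $z$ to the zero set of $v$ gives (P).

**Proof of (M).** This is Moser's iteration [M]. Normalize $r=1$ and $|B|=1$. Volume doubling and the Poincaré inequality (5) imply the Sobolev inequality
$$
\|\phi\|_{L^{2\chi}}^2\le C\int\big(|X\phi|^2+\phi^2\big),\qquad \phi\in W_0^{1,2}(B).
$$
Here $\chi>1$ and $C$ depend only on the doubling and Poincaré constants, hence only on $Q$; see [SC, Theorem 2.1] or [HK, Theorem 5.1].

We may assume $a>0$. The function $V=v+a$ satisfies $LV\ge-V$. For $p\ge2$ and a cutoff $\eta$, testing with $\eta^2V^{p-1}$ gives
$$
\int|X(\eta V^{p/2})|^2\le Cp^2\int\big(\eta^2+|X\eta|^2\big)V^p .
$$
With $p_j=2\chi^j$ and $B_j=B(x,\frac14+2^{-j-2})$, the Sobolev inequality yields
$$
\|V\|_{L^{p_{j+1}}(B_{j+1})}\le(C4^jp_j^2)^{1/p_j}\,\|V\|_{L^{p_j}(B_j)} .
$$
The product of these factors converges. Hence $V(x)\le C\|V\|_{L^2(B)}$, which gives (M).
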